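\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Vu}{\mathcal{V}}
\newcommand{\QS}{\mathfrak{S}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Generators and relations for braided primitive operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
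Pareigis and Kharchenko found that the primitive elements of a braided Hopf algebra carry operations of every arity that are not built from commutators. We give a presentation of these operations, for all braidings and over any field.

We show that the operations of arity $n$ are represented by the Steinberg module of the braid group $B_n$. After an enlargement of the underlying representation of $B_n$, every operation is a sum of iterated commutators, and every relation among commutators follows from antisymmetry and the Jacobi identity. The presentation extends to a Koszul resolution. In the same enlargement, all relations of the Nichols algebra follow from quadratic ones. A finite-dimensional representation needs only a finite-dimensional enlargement.

We also prove Poincar\'e--Birkhoff--Witt and Milnor--Moore theorems, with one bracket and one identity, for linearly compact sequences of braid group representations.
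\end{abstract}

\maketitle

\section{Introduction}

The primitive elements of an ordinary Hopf algebra form a Lie algebra, and this accounts for all their multilinear structure: each multilinear operation is a sum of iterated commutators, and each identity comes from antisymmetry and the Jacobi identity. Lie theory extends to involutive braidings, see \cite{Gu,Kh07}. For a general braiding $c$ the picture looks very different. The commutator $y-c(y)$ of a tensor $y$ of primitive elements is guaranteed to be primitive only when $c^2(y)=y$, and new operations appear in every degree. The quantum Serre elements are examples, and so is $x^n$ when $c(x\otimes x)=q\,x\otimes x$ with $q$ of order $n$.

\medskip

Pareigis \cite{Pa} constructed a family of partially defined $n$-ary operations and proved generalized Jacobi identities for them. Kharchenko \cite{Kh98,Kh99} studied all operations for diagonal braidings and determined when a multilinear one exists. Ardizzoni \cite{Ar} and Westerland \cite{We} obtained theorems of Milnor--Moore type in which the role of the Lie bracket is played by operations of all arities, organized in \cite{We} into a braided operad. Ardizzoni and Stumbo \cite{AS} studied the axioms for a binary bracket in the case of a quadratic Nichols algebra. To our knowledge, no description of all operations by generators and relations has been given.

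\medskip

We obtain one by allowing the representation of the braid group to vary. The condition that an element of $V^{\otimes n}$ be primitive in the tensor algebra involves only the action of $B_n$, so it defines a subspace $\Prim(E)$ of any $B_n$-module $E$. Iterated commutators make sense in the same generality. Let $\St_n$ be the Steinberg module, that is, the top reduced homology of the curve complex of the plane with $n$ punctures. Our results, valid over any field, are as follows.

\medskip

\noindent{\bf Theorem A.} For every $B_n$-module $E$ there is a natural isomorphism
$\Prim(E)\simeq\Hom_{B_n}(\St_n,E\otimes\sgn)$. (Theorem \ref{thm:steinberg}).

\medskip

Multilinear operations correspond to modules $\Ind Y$ induced from the pure braid group $P_n$. A rooted tree $T$ with leaves $1,\ldots,n$ determines a subgroup $P_T$ of $P_n$. If $T$ is binary, the commutator of shape $T$ is defined on the invariants $Y^{P_T}$. We write $|T|$ for the number of internal edges. We shall single out a class of \emph{acyclic} $P_n$-modules, which contains the injective ones. In particular every module embeds into an acyclic one.

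\medskip

\noindent{\bf Theorem B.} If $Y$ is acyclic, there is an exact sequence
\[
0\to Y^{P_n}\to\bigoplus_{|T|=1}Y^{P_T}\to\cdots\to\bigoplus_{|T|=n-3}Y^{P_T}\to\bigoplus_{|T|=n-2}Y^{P_T}\to\Prim(\Ind Y)\to0 .
\]
The map onto $\Prim(\Ind Y)$ is given by iterated commutators, and the preceding one by three-term Jacobi relations. (Theorem \ref{thm:presentation}).

\medskip

With the trivial module in place of $Y$, this is the classical resolution of the Lie operad that expresses its Koszul duality with the commutative operad \cite{GK}. In this sense the braided operations are binary, quadratic and Koszul. Enlarging the module cannot be avoided, as $x^n$ shows, but one never has to leave finite dimension. Let $\QS\in k[B_n]$ be the quantum symmetrizer, whose kernel on $V^{\otimes n}$ consists of the relations of degree $n$ of the Nichols algebra.

\medskip

\noindent{\bf Theorem C.} Every finite-dimensional $B_n$-module $E$ embeds into a finite-dimensional module $E'$ such that each element of $\Prim(E)$ is a sum of iterated commutators in $E'$, and
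$\ker(\QS|_E)\subseteq\sum_i\ker\big((1+\sigma_i)|_{E'}\big)$.
Likewise, the relations among commutators in a finite-dimensional $P_n$-module follow from Jacobi relations in a finite-dimensional extension. (Theorem \ref{thm:finite}).

\medskip

We do not claim that $E'$ is a tensor power of a finite-dimensional braided vector space. There is, however, a braided category in which no enlargement is ever needed: the category $\Vu$ of sequences of linearly compact braid group representations. For it we prove a braided counterpart of Stover's theorem on twisted Lie algebras \cite{Sto}.

\medskip

\noindent{\bf Theorem D.} Connected Hopf algebras in $\Vu$ that are generated by their primitive elements form a category equivalent to that of positively graded objects $L$ with a bracket $\ker(1+c)\to L$ satisfying the Jacobi identity. The enveloping algebra of $L$ has as associated graded algebra the Nichols algebra of $L$. (Theorem \ref{thm:MM}).

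\medskip

Several ingredients are known. The link between braided tensor algebras and the homology of braid groups is developed in \cite{ETW,KS}. The abstract isomorphism in Theorem A also follows from this link and the duality theorems of Bieri--Eckmann \cite{BE} and Harer \cite{Ha}; our proof makes it explicit on commutators. We use Cohen's tori \cite{Co} and the filtration of compactified configuration spaces that Getzler and Jones \cite{GJ} used with constant coefficients. The formula $\ker\QS=\sum_i\ker(1+\sigma_i)$ was proved for self-adjoint contractive braidings, by analytic means, in \cite{JPS}.

\medskip

Section 2 fixes notation and recalls the facts we need on braid groups and configuration spaces. Theorems A and B are proved in Section 3. Section 4 treats the kernel of the symmetrizer. In Section 5 we approximate acyclic modules by finite-dimensional ones and deduce Theorem C, and Section 6 contains the proof of Theorem D. The main symbols are collected in a table before the references.

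\section{Preliminaries}

Throughout, $k$ is a field, modules are left modules over group algebras with coefficients in $k$, and $n\geq2$.

\subsection{Primitive elements}
Put $S=\{1,\ldots,n-1\}$ and let $\sigma_i$, $i\in S$, be the standard generators of $B_n$. For $J\subseteq S$, let $B_J\subseteq B_n$ be the subgroup generated by the $\sigma_j$ with $j\in J$, and let $W_J$ be its image in $\Sn$. For $w\in\Sn$ let $\widetilde w\in B_n$ be the positive lift of a reduced expression. For $I\subseteq J$ we set
\[
\QS_J=\sum_{w\in W_J}\widetilde w,\qquad
D_{I,J}=\sum_{\substack{w\in W_J\\ w\text{ minimal in }W_Iw}}\widetilde w,\qquad
M_{I,J}=\sum_{\substack{w\in W_J\\ w\text{ minimal in }wW_I}}\widetilde w .
\]
Then
\begin{equation}\label{eq:factor}
\QS_J=\QS_I\,D_{I,J}=M_{I,J}\,\QS_I ,
\end{equation}
and $\QS=\QS_S$ is the quantum symmetrizer.

\begin{defn}\label{def:prim}
For a $B_n$-module $E$ we put $\Prim(E)=\bigcap_{p\in S}\ker\big(D_{S\setminus p,\,S}|_E\big)$.
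\end{defn}

Let $(V,c)$ be a braided vector space. The component of bidegree $(p,n-p)$ of the coproduct of the tensor algebra $T(V)$ is $D_{S\setminus p,S}$, and the Nichols algebra is the quotient of $T(V)$ by the kernels of the symmetrizers \cite[Chapter 1]{HS}. Hence $\Prim(V^{\otimes n})$ is the space of primitive elements of degree $n$ in $T(V)$. By the universal property of $T(V)$, these are exactly the polynomials of degree $n$ that take primitive values in every braided Hopf algebra in which $V$ is a braided subspace of primitive elements.

We write $\Ind$ for induction from $P_n$ to $B_n$. Since the index is finite, it agrees with coinduction. If $V=V_1\oplus\cdots\oplus V_n$ with $c(V_i\otimes V_j)=V_j\otimes V_i$, the multilinear part of $V^{\otimes n}$ is $\Ind(V_1\otimes\cdots\otimes V_n)$.

\subsection{Homology of braid groups}\label{sec:salvetti}
Put $E^-=E\otimes\sgn$. We use the complexes of Salvetti and De Concini--Salvetti \cite{Sa,DS}. Both have the term $\bigoplus_{I\subseteq J,\,|I|=q}E$ in degree $q$, and the signs below are those of the simplex with vertex set $J$.
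\begin{enumerate}
\item[(i)] The chain complex whose differential has components $\pm D_{I\setminus i,\,I}$ computes $H_*(B_J,E^-)$.
\item[(ii)] The cochain complex $C^\bullet(J;E)$ whose differential has components $\pm M_{I,\,I\cup j}$ computes $H^*(B_J,E^-)$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:top}
H_i(B_n,E^-)=0\quad\text{for }i\geq n,\qquad H_{n-1}(B_n,E^-)=\Prim(E).
\end{equation}

We need the geometric form of the second equality. Let $X^\circ$ be the space of $n$-element subsets of $\CC$ modulo translations and positive dilations. It is an oriented $K(B_n,1)$ manifold of dimension $2n-3$, and $\sigma_i$ is the counterclockwise half twist. The complex (i) is dual to the Fox--Neuwirth decomposition of $X^\circ$ according to which points have the same imaginary part, see \cite{ETW}. Its top term corresponds to the locus $Z$ of configurations lying on one horizontal line. This is a closed contractible submanifold of codimension $n-1$ containing the base point. It is co-oriented by the imaginary parts of the points, read from left to right. The identification in \eqref{eq:top} sends a cycle transverse to $Z$ to its intersection number with $Z$, which is an element of $E$.

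\subsection{Trees, multicurves and corners}\label{sec:trees}
A \emph{tree} is a family $T$ of subsets of $\{1,\ldots,n\}$, each with between $2$ and $n-1$ elements, any two of which are nested or disjoint. Its \emph{vertices} are its members and the whole set. The \emph{children} of a vertex $v$ are the maximal vertices or singletons properly contained in $v$, and $n_v$ denotes their number. The tree is \emph{binary} if $n_v=2$ for all $v$, that is, if $|T|=n-2$. It is \emph{planar} if its members are intervals.

A \emph{multicurve} in $\CC\setminus\{1,\ldots,n\}$ is a set of isotopy classes of disjoint simple closed curves, each enclosing between $2$ and $n-1$ punctures. The sets of enclosed punctures form a tree, and this identifies the $P_n$-orbits of multicurves with trees \cite{FM}. We choose a representative $\mm_T$ of each orbit, made of round circles if $T$ is planar, and let $P_T$ be its stabilizer in $P_n$. For planar $T$, cabling gives an isomorphism
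\begin{equation}\label{eq:cable}
\textstyle\prod_vP_{n_v}\xrightarrow{\ \sim\ }P_T .
\end{equation}
Every multicurve is carried by some braid to $\mm_T$ for a planar $T$.

Let $K_j$ be the $B_n$-module spanned by the ordered multicurves with $j$ components, where reordering multiplies by the sign of the permutation. Thus $K_0=k$, and we put $K_{-1}=0$. With the simplicial boundary, $K_\bullet$ is the augmented chain complex of the curve complex, and by definition
\[
\St_n=\ker(K_{n-2}\to K_{n-3}).
\]

Let $F_n$ be the Fulton--MacPherson compactification of the space of ordered configurations modulo translations and positive dilations \cite{GJ,Si}. It is a compact manifold with corners on which $\Sn$ acts freely. Its closed faces of codimension $j$ are the spaces $F_T\simeq\prod_vF_{n_v}$ with $|T|=j$. They are aspherical, and their inclusions induce the cabling maps. The quotient $X=F_n/\Sn$ has interior $X^\circ$. It follows that the faces of the universal cover of $X$ are contractible and are indexed by multicurves, with incidence given by reverse inclusion. An ordering of a multicurve co-orients, and hence orients, its face.

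\subsection{Acyclic modules}
We call a subgroup of $P_n$ \emph{special} if it is conjugate under $B_n$ to some $P_T$ or to some $P_n\cap B_J$. There are finitely many special subgroups up to conjugacy in $P_n$.

\begin{defn}\label{def:acyclic}
A $P_n$-module $Y$ is \emph{acyclic} if $H^q(H,Y)=0$ for all $q>0$ and all special subgroups $H$.
\end{defn}

Injective modules are acyclic. The next example realizes some of them as completed tensor products.

\begin{example}
Let $V_1,\ldots,V_n$ be as above. Let $\Omega_i$ be the conjugacy class of the $i$-th generator in the free group of rank $n$. Regard $V_i$ as the space of constant functions in $\widehat V_i=\Map(\Omega_i,V_i)$, and put $\widehat V_i\mathbin{\widehat\otimes}\widehat V_j=\Map(\Omega_i\times \Omega_j,V_i\otimes V_j)$. The braiding extends by
$(\widehat c\,f)(xyx^{-1},x)=c(f(x,y))$.

The entries of any point of $\prod_i \Omega_i$ generate a free subgroup that surjects onto $\mathbb Z^n$, so they form a basis of this subgroup. As the Artin action is faithful, $P_n$ acts freely on $\prod_i\Omega_i$. Therefore $\widehat V_1\mathbin{\widehat\otimes}\cdots\mathbin{\widehat\otimes}\widehat V_n$ is a product of modules coinduced from the trivial group, and is acyclic.
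\end{example}

\section{Primitive operations and the Steinberg module}

In this section we identify commutators with the deepest corners of $X$, and then read off the presentation from the remaining faces.

\subsection{Commutators}
Let $\beta_{p,q}\in B_{p+q}$ be the braid that represents the braiding $V^{\otimes p}\otimes V^{\otimes q}\to V^{\otimes q}\otimes V^{\otimes p}$. A planar binary tree is the same as a bracketing of $n$ letters. We define $\gamma_T\in k[B_n]$ recursively. For a single letter it is $1$. If $T$ is obtained by bracketing $T'$ and $T''$, with $p$ and $q$ letters, then
\begin{equation}\label{eq:gamma}
\gamma_T=(1-\beta_{p,q})(\gamma_{T'}\otimes\gamma_{T''}).
\end{equation}

\begin{defn}
An \emph{iterated commutator} in a $B_n$-module $E$ is an element $\gamma_Ty$, where $T$ is a planar binary tree and $y\in E^{P_T}$.
\end{defn}

By \eqref{eq:cable}, the condition on $y$ says that the double braiding at each vertex of $T$ fixes $y$. The face $F_T$ is a torus of dimension $n-1$, and $y$ defines a flat section of $E^-$ over it. We obtain a class $[F_T,y]\in H_{n-1}(X;E^-)$.

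\begin{lem}\label{lem:torus}
Under \eqref{eq:top} we have $[F_T,y]=\pm\gamma_Ty$, where the sign depends only on the orientation of $F_T$.
\end{lem}
\begin{proof}
Given an ordered configuration $(z_1,\ldots,z_n)$, attach $z_i$ to the singleton $\{i\}$. For a vertex $v$ with left child $v'$ and right child $v''$, define recursively
\[
z_v=\tfrac12(z_{v'}+z_{v''}),\qquad u_v=\tfrac12(z_{v''}-z_{v'}).
\]
The $u_v$ are linear coordinates with real coefficients on $\CC^n$ modulo translations. Let $h(v)$ be the number of vertices properly containing $v$. For small $\varepsilon>0$, the face $F_T$ is homotopic to the torus $u_v=\varepsilon^{h(v)}e^{i\theta_v}$. At $\theta=0$ the points are on a horizontal line in their natural order.

This torus meets $Z$ exactly when every $u_v$ is real. The intersection points are therefore indexed by the sets $A$ of vertices, with $\theta_v=\pi$ for $v\in A$ and $\theta_v=0$ otherwise. The intersections are transverse. For the co-orientation given by the functions $\operatorname{Im}u_v$, the sign at $A$ is $\prod_v\cos\theta_v=(-1)^{|A|}$.

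We reach the point $A$ from $\theta=0$ by turning the vertices in $A$ through the angle $\pi$, smaller vertices first. Each turn exchanges two adjacent blocks of points and moves each block by translations. The resulting braid $g_A$ is the monomial in the expansion of \eqref{eq:gamma} that takes the factor $\beta$ exactly at the vertices in $A$. The coefficient of our cycle at $A$ is then $\sgn(g_A)\,g_Ay$.

Finally, $Z$ is co-oriented using the order from left to right, whereas the $u_v$ use the labels. This contributes a second factor $\sgn(g_A)$, up to a sign independent of $A$. The intersection number is thus $\pm\sum_A(-1)^{|A|}g_Ay=\pm\gamma_Ty$.
\end{proof}

Let now $T$ be any binary tree and $y\in E^{P_T}$. We write $[y]_T\in\Prim(E)$ for the class of the oriented torus $F_T$ with coefficient $y$. If $g\in B_n$ carries $\mm_T$ to $\mm_{T'}$ with $T'$ planar, the two tori have the same image in $X$, and Lemma \ref{lem:torus} gives
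\begin{equation}\label{eq:anti}
[y]_T=\pm\gamma_{T'}(gy).
\end{equation}
The equalities between the right-hand sides for different choices of $g$ are the \emph{antisymmetry} relations. For $n=2$ they read $(1-\sigma_1)\sigma_1y=-(1-\sigma_1)y$.

\subsection{The filtration by corners}
For a $B_n$-module $E$ consider the cochain complex
\[
\Lambda^j(E)=\Hom_{B_n}(K_j,E^-),\qquad 0\leq j\leq n-2 .
\]
Let $X^j\subseteq X$ be the image of the faces of codimension at least $j$. The difference $X^j\setminus X^{j+1}$ is a manifold of dimension $2n-3-j$. It is the quotient by a free action of $B_n$ of a disjoint union of contractible spaces, indexed by the multicurves with $j$ components. Poincar\'e duality for this manifold gives natural isomorphisms
\begin{equation}\label{eq:duality}
H_i(X^j,X^{j+1};E^-)\simeq\Ext^{2n-3-j-i}_{B_n}(K_j,E^-).
\end{equation}
Since $X^{n-1}$ is empty, we get $\Lambda^{n-2}(E)=H_{n-1}(X^{n-2};E^-)$. The inclusion of $X^{n-2}$ in $X$ therefore induces a natural map
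\[
\kappa\colon\Lambda^{n-2}(E)\longrightarrow H_{n-1}(X;E^-)=\Prim(E).
\]

\begin{prop}\label{prop:corners}
Assume that $\Ext^q_{B_n}(K_j,E^-)=0$ for all $j$ and all $q>0$. Then the sequence
\[
0\to\Lambda^0(E)\to\Lambda^1(E)\to\cdots\to\Lambda^{n-2}(E)\xrightarrow{\ \kappa\ }\Prim(E)\to0
\]
is exact.
\end{prop}
\begin{proof}
By \eqref{eq:duality}, the homology of $(X^j,X^{j+1})$ is concentrated in degree $2n-3-j$, where it equals $\Lambda^j(E)$. An element of this group is a fundamental cycle of the faces of codimension $j$ with flat coefficients. Its boundary is the signed sum of the facets of these faces, with the restricted coefficients. Hence the connecting map of the triple $(X^j,X^{j+1},X^{j+2})$ is the differential of $\Lambda^\bullet(E)$, up to a sign depending on $j$.

As in the computation of cellular homology, it follows that
\[
H^j(\Lambda^\bullet(E))\simeq H_{2n-3-j}(X;E^-),
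\]
and that for $j=n-2$ the isomorphism is induced by $\kappa$. By \eqref{eq:top}, the right-hand side vanishes for $j\leq n-3$ and is $\Prim(E)$ for $j=n-2$.
\end{proof}

\begin{thm}\label{thm:steinberg}
For every $B_n$-module $E$ there is a natural isomorphism
\[\Hom_{B_n}(\St_n,E^-)\simeq\Prim(E).\]
It identifies $\kappa$ with restriction from $K_{n-2}$ to $\St_n$.
\end{thm}
\begin{proof}
If $E$ is injective, so is $E^-$. Then restriction identifies the cokernel of $\Lambda^{n-3}(E)\to\Lambda^{n-2}(E)$ with $\Hom_{B_n}(\St_n,E^-)$, and Proposition \ref{prop:corners} gives the isomorphism. Both sides are left exact in $E$, so a natural isomorphism on injective modules extends uniquely to all modules. The last assertion can be checked after embedding $E$ into an injective module.
\end{proof}

\subsection{The presentation}
Let $Y$ be a $P_n$-module and $E=\Ind Y$. Note that $E^-\simeq\Ind Y$. A pure braid that preserves a multicurve preserves each component, so $K_j\simeq\bigoplus_{|T|=j}k[P_n/P_T]$ as a $P_n$-module. Shapiro's lemma gives
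\begin{equation}\label{eq:shapiro}
\Ext^q_{B_n}(K_j,E^-)\simeq\bigoplus_{|T|=j}H^q(P_T,Y),\qquad
\Lambda^j(E)\simeq\bigoplus_{|T|=j}Y^{P_T}.
\end{equation}
The differential has one component for each inclusion $T\subset T'$ with $|T'|=|T|+1$. It is $y\mapsto\pm py$, where $p\in P_n$ is any element with $p\,\mm_T\subset\mm_{T'}$. On the summand of a binary tree $T$ we have $\kappa(y)=[y]_T$.

If $|T|=n-3$, then one vertex of $T$ has three children $v_1,v_2,v_3$ and all others have two. Exactly three binary trees contain $T$. For $y\in Y^{P_T}$, the equation $\kappa(dy)=0$ is accordingly a relation between three commutators, of the form
\[
[\cdots[[v_1,v_2],v_3]\cdots]+[\cdots[[v_2,v_3],v_1]\cdots]+[\cdots[[v_3,v_1],v_2]\cdots]=0 .
\]
We call $dy$ a \emph{Jacobi relation}. The signs do not depend on $Y$, and for $Y=k$ this is the usual Jacobi identity inside a Lie monomial.

\begin{thm}\label{thm:presentation}
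Let $Y$ be acyclic. Then the sequence
\[
0\to Y^{P_n}\to\bigoplus_{|T|=1}Y^{P_T}\to\cdots\to\bigoplus_{|T|=n-2}Y^{P_T}\xrightarrow{\ \kappa\ }\Prim(\Ind Y)\to0
\]
is exact. In particular, $\Prim(\Ind Y)$ is spanned by iterated commutators, and $\ker\kappa$ is spanned by Jacobi relations.
\end{thm}
\begin{proof}
By \eqref{eq:shapiro}, Proposition \ref{prop:corners} applies to $\Ind Y$. The elements $[y]_T$ are iterated commutators by \eqref{eq:anti}.
\end{proof}

\section{Relations in Nichols algebras}

In this section $E$ is an object with an action of $B_n$ in an arbitrary $k$-linear abelian category. The complexes $C^\bullet(J;E)$ of Section \ref{sec:salvetti} still make sense. We put $N_i=\ker(1+\sigma_i)\subseteq E$, so that $H^0(C^\bullet(J;E))=\bigcap_{j\in J}N_j$.

\begin{prop}\label{prop:quadratic}
Assume that $C^\bullet(J;E)$ is exact in positive degrees for every $J\subseteq S$. Then:
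\begin{enumerate}
\item $\QS\colon E\to E$ is surjective and $\ker\QS=\sum_{i}N_i$;
\item the \v Cech complex
$\ \cdots\to\bigoplus_{i<j}(N_i\cap N_j)\to\bigoplus_iN_i\to E\ $
is exact except at $E$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We first show that $\QS_J$ is surjective, by induction on $|J|$. This is clear for $J=\emptyset$. Otherwise the top cohomology of $C^\bullet(J;E)$ vanishes, so by \eqref{eq:factor}
\[
E=\sum_{j\in J}M_{J\setminus j,J}E=\sum_{j\in J}M_{J\setminus j,J}\QS_{J\setminus j}E=\QS_JE .
\]
Let $A^\bullet(J)$ be the complex with the same terms and signs as $C^\bullet(J;E)$, but with identity maps in place of the $M_{I,I\cup j}$. It is exact for $J\neq\emptyset$. By \eqref{eq:factor}, the maps $\QS_I$ define a surjective morphism $A^\bullet(J)\to C^\bullet(J;E)$. Its kernel has terms $\bigoplus_I\ker\QS_I$, and by the long exact sequence it is exact in degrees at least $2$. Looking at the top degree, we find
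$\ker\QS_J=\sum_{j\in J}\ker\QS_{J\setminus j}$ whenever $|J|\geq2$. Since $\QS_{\{i\}}=1+\sigma_i$, the claim follows by induction.

(2) For $j\in J$ there is a restriction morphism $C^\bullet(J;E)\to C^\bullet(J\setminus j;E)$, which forgets the summands with $j\in I$. With alternating signs, these morphisms form a double complex with one copy of $E$ in total degree $|I|-|J|$ for each pair $I\subseteq J\subseteq S$.

For fixed $I\neq S$, the complex in the direction of $J$ is exact. Hence the total cohomology is concentrated in degree $0$. Taking cohomology first in the direction of $I$, and using the hypothesis, we obtain the complex in (2), with $E$ in degree $0$.
\end{proof}

\begin{cor}\label{cor:quadratic}
The conclusions of Proposition \ref{prop:quadratic} hold for $E=\Ind Y$ with $Y$ acyclic.
\end{cor}
\begin{proof}
By Mackey's formula and Shapiro's lemma, $H^q(B_J,E^-)$ is a direct sum of groups $H^q(P_n\cap g^{-1}B_Jg,Y)$ with $g\in B_n$. These vanish for $q>0$.
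\end{proof}

\section{Finite-dimensional extensions}

We now show that the cohomology of special subgroups can be killed within finite-dimensional modules. The first lemma is a linear form of Serre's argument for good groups \cite[I.2.6]{Se}; compare the algebraically good groups of \cite{KPT}.

\begin{lem}\label{lem:good}
Let $H$ be an iterated semidirect product of finitely generated free groups, and let $A$ be a finite-dimensional $H$-module. There is a finite-dimensional $H$-module $A'\supseteq A$ such that $H^q(H,A)\to H^q(H,A')$ is zero for all $q>0$.
\end{lem}
\begin{proof}
We use induction on the number of factors, starting from the trivial group. Write $H=F\rtimes Q$ with $F$ free of finite rank. Since $F$ has no cohomology above degree one, the Hochschild--Serre spectral sequence gives a natural exact sequence
\begin{equation}\label{eq:HS}
H^q(Q,A^F)\longrightarrow H^q(H,A)\longrightarrow H^{q-1}(Q,H^1(F,A)).
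\end{equation}
The space of cocycles $Z^1(F,A)$ is finite-dimensional, and $Q$ acts on it by $(g\cdot z)(f)=gz(g^{-1}fg)$. The formulas
\[
f(a,z)=(fa+z(f),z),\qquad g(a,z)=(ga,g\cdot z)\qquad(f\in F,\ g\in Q)
\]
make $A_1=A\oplus Z^1(F,A)$ an $H$-module containing $A$. In it, each cocycle $z$ is the coboundary of $(0,z)$. So $H^1(F,A)\to H^1(F,A_1)$ is zero. By \eqref{eq:HS}, the image of $H^q(H,A)$ in $H^q(H,A_1)$ consists of classes inflated from $H^q(Q,A_1^F)$.

By induction there is a finite-dimensional $Q$-module $A_2\supseteq A_1^F$ in which all such classes with $q>0$ vanish. The pushout $A'$ of the $H$-modules $A_1$ and $A_2$ over $A_1^F$ has the required property.
\end{proof}

\begin{lem}\label{lem:retract}
Let $H$ be a special subgroup, $Y$ a finite-dimensional $P_n$-module, and $A\supseteq Y$ a finite-dimensional $H$-module. There is a finite-dimensional $P_n$-module $Y'\supseteq Y$ such that the inclusion of $Y$ extends to an $H$-linear map $A\to Y'$.
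\end{lem}
\begin{proof}
We first note that there is a retraction $r\colon P_n\to H$. It suffices to consider one subgroup in each $B_n$-conjugacy class. The group $P_n\cap B_J$ is a product of pure braid groups on blocks of strands, and the components of $r$ forget all strands outside one block. For $P_T$ with $T$ planar, choose for each vertex $v$ one element in each child of $v$, and forget the other strands. This gives homomorphisms $P_n\to P_{n_v}$ whose product is left inverse to \eqref{eq:cable}.

Let $Y_r\subseteq A_r$ be the spaces $Y\subseteq A$ with $P_n$ acting through $r$. Define $Y'$ as the pushout of the $P_n$-linear maps
\[
A_r\otimes Y_r^*\otimes Y\ \hookleftarrow\ Y_r\otimes Y_r^*\otimes Y\ \xrightarrow{\ \mathrm{ev}\otimes\id\ }\ Y .
\]
It is finite-dimensional and contains $Y$. Let $(e_i)$ be a basis of $Y$, with dual basis $(e_i^*)$. The tensor $\sum_ie_i^*\otimes e_i\in Y_r^*\otimes Y$ is $H$-invariant, so $a\mapsto\sum_ia\otimes e_i^*\otimes e_i$ induces an $H$-linear map $A\to Y'$. It sends $y\in Y$ to $\sum_ie_i^*(y)e_i=y$.
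\end{proof}

\begin{prop}\label{prop:union}
Every finite-dimensional $P_n$-module $Y$ is the first term of a chain $Y=Y_0\subseteq Y_1\subseteq\cdots$ of finite-dimensional $P_n$-modules whose union is acyclic.
\end{prop}
\begin{proof}
A special subgroup is a product of pure braid groups, hence an iterated semidirect product of finitely generated free groups. Given $Y_m$, apply Lemmas \ref{lem:good} and \ref{lem:retract} in turn to representatives of the finitely many $P_n$-conjugacy classes of special subgroups. This produces $Y_{m+1}\supseteq Y_m$ such that $H^q(H,Y_m)\to H^q(H,Y_{m+1})$ is zero for all special $H$ and all $q>0$. Special subgroups have finite classifying spaces, so their cohomology commutes with the union.
\end{proof}

\begin{thm}\label{thm:finite}
\begin{enumerate}
\item Let $E$ be a finite-dimensional $B_n$-module. There is a finite-dimensional $B_n$-module $E'\supseteq E$ such that every element of $\Prim(E)$ is a sum of iterated commutators in $E'$, and every $x\in E$ with $\QS x=0$ is a sum of elements $x_i\in E'$ with $\sigma_ix_i=-x_i$.
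\item Let $Y$ be a finite-dimensional $P_n$-module. There is a finite-dimensional $P_n$-module $Y'\supseteq Y$ such that every family $(y_T)\in\bigoplus_{|T|=n-2}Y^{P_T}$ with $\sum_T[y_T]_T=0$ is a sum of Jacobi relations in $Y'$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (1), let $Y$ be the restriction of $E$ to $P_n$, so that $E$ embeds into $\Ind Y$. In both cases let $Y_\infty=\bigcup_mY_m$ be as in Proposition \ref{prop:union}. By Theorem \ref{thm:presentation} and Corollary \ref{cor:quadratic}, the required expressions exist in $\Ind Y_\infty$ and in $Y_\infty$. It is enough to find them for bases of finitely many finite-dimensional spaces, and each expression involves finitely many vectors. So $E'=\Ind Y_m$ and $Y'=Y_m$ work for large $m$.
\end{proof}

\begin{example}
Let $\omega$ be a primitive cube root of unity, and let $E=kx$ with $\sigma_1x=\sigma_2x=\omega x$. This is the third tensor power of a line with braiding $\omega$. We have $\Prim(E)=\ker\QS=E$. Yet $E$ contains no non-zero iterated commutator and $\ker(1+\sigma_i)=0$, because $\omega^2\neq1$. Define $E'=kx\oplus kz$ by
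\[
\sigma_1z=-z,\qquad\sigma_2z=-z+x .
\]
Both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ send $z$ to $-z-\omega x$, so $E'$ is a $B_3$-module. The vector $z$ is fixed by $\sigma_1^2$ and by the full twist, which generate $P_T$ for $T=\{\{1,2\}\}$. We find
\[
\gamma_Tz=(1-\sigma_1\sigma_2)(1-\sigma_1)z=-2\omega x .
\]
So $x$ is an iterated commutator in $E'$ if $\operatorname{char}k\neq2$. Moreover $\omega x=(z+\omega x)-z$, with $z+\omega x\in\ker(1+\sigma_2)$ and $z\in\ker(1+\sigma_1)$.
\end{example}

\section{An equivalence of categories}

\subsection{The category $\Vu$}\label{sec:V}
Let $\mathcal A$ be the category of sequences $L=(L_d)_{d\geq0}$, where $L_d$ is a $B_d$-module, with the tensor product
\[
(L\otimes L')_d=\bigoplus_{p+q=d}k[B_d]\otimes_{k[B_p\times B_q]}(L_p\otimes L'_q)
\]
and the braiding $g\otimes x\otimes x'\mapsto g\beta_{p,q}^{-1}\otimes x'\otimes x$. This is the linear extension of the braid category of \cite{JS}. It is abelian and its tensor product is exact.

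We put $\Vu=\mathcal A^{\mathrm{op}}$, with the transposed braiding. By linear duality, $\Vu$ is the category of sequences of linearly compact representations, with coinduction as tensor product. The $n$-th tensor power of the line placed in degree one is the injective module $\Map(B_n,k)$. We call $L$ \emph{positive} if $L_0=0$. In that case $T(L)=\bigoplus_mL^{\ot m}$ is a finite sum in each degree.

\begin{lem}\label{lem:free}
If $L\in\Vu$ is positive, then $L^{\otimes m}$, with its action of $B_m$, satisfies the hypothesis of Proposition \ref{prop:quadratic}.
\end{lem}
\begin{proof}
Passing to the opposite category reverses words in the $\sigma_i$. So $C^\bullet(J;L^{\otimes m})$, read in $\mathcal A$, is the complex (i) of Section \ref{sec:salvetti}. It therefore suffices to prove that in $\mathcal A$ each $(L^{\otimes m})_d$ is a free $k[B_m]$-module.

This space is the direct sum of the subspaces $g\otimes L_{d_1}\otimes\cdots\otimes L_{d_m}$. They are indexed by a composition of $d$ into positive parts and a coset $gG$, where $G=B_{d_1}\times\cdots\times B_{d_m}$. A braid $\beta\in B_m$ permutes these subspaces, replacing $g$ by $g\widehat\beta^{-1}$, where $\widehat\beta$ is the cabling of $\beta$ with block sizes $d_i$.

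If $\beta$ fixes an index, then $\widehat\beta\in G$. As the blocks are non-empty, $\beta$ and $\widehat\beta$ are pure. Forgetting all strands but one in each block sends $\widehat\beta$ to $\beta$, and sends every pure braid of $G$ to $1$. Hence $\beta=1$. Thus $B_m$ permutes the summands freely, and the module is free.
\end{proof}

\subsection{Lie algebras and enveloping algebras}
For $L\in\Vu$ put $R=\ker(1+c)\subseteq L^{\otimes2}$ and $R_3=(R\otimes L)\cap(L\otimes R)$. Let $b\colon R\to L$ be a morphism. The braids $\sigma_1\sigma_2$ and $\sigma_2\sigma_1$ act trivially on $R_3$. By naturality, composition with $c$ therefore exchanges the restrictions of $b\otimes\id$ and $\id\otimes b$ to $R_3$. Hence their difference maps $R_3$ to $R$.

\begin{defn}
A \emph{Lie algebra} in $\Vu$ is a positive object $L$ with a morphism $b\colon R\to L$ such that
\begin{equation}\label{eq:jacobi}
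b\circ(b\otimes\id-\id\otimes b)=0\quad\text{on }R_3 .
\end{equation}
Its \emph{enveloping algebra} $U(L)$ is the quotient of $T(L)$ by the ideal generated by the image of $\id-b\colon R\to L^{\otimes2}\oplus L$.
\end{defn}

For braided vector spaces, axioms of this form were studied in \cite{AS}. Both $R$ and $L$ are primitive in $T(L)$, so $U(L)$ is a Hopf algebra. It is \emph{connected}, meaning that its component of degree zero is the unit object. We filter it by the images of $T_{\leq m}=\bigoplus_{i\leq m}L^{\otimes i}$.

Conversely, let $P(H)$ be the primitive part of a connected Hopf algebra $H$ in $\Vu$. The multiplication of $H$ restricts to a bracket on $P(H)$, and \eqref{eq:jacobi} follows from associativity.

\begin{thm}\label{thm:MM}
\begin{enumerate}
\item For every Lie algebra $L$ in $\Vu$, the associated graded Hopf algebra of $U(L)$ is the Nichols algebra $T(L)/\bigoplus_m\ker(\QS|_{L^{\otimes m}})$.
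\item The functors $U$ and $P$ are quasi-inverse equivalences between Lie algebras in $\Vu$ and connected Hopf algebras in $\Vu$ that are generated by their primitive part.
\end{enumerate}
\end{thm}
\begin{proof}
We use elements to describe diagram chases in $\Vu$.

(1) By Lemma \ref{lem:free} and Proposition \ref{prop:quadratic}(1), the Nichols algebra is $T(L)/(R)$. The rest is the deformation argument for Koszul algebras, cf.\ \cite{BG}, which we write out. On $N_i=L^{\otimes (i-1)}\otimes R\otimes L^{\otimes (m-i-1)}$, let $b_i$ be the bracket applied to the factor $R$. Let $\mathcal J_m\subseteq T_{\leq m}$ be the sum of the images of all maps $\id-b_i$ on tensor powers of exponent at most $m$. The defining ideal of $U(L)$ is the union of the $\mathcal J_m$, so it suffices to prove that
\[
\mathcal J_m\cap T_{\leq m-1}=\mathcal J_{m-1}.
\]

Modulo $\mathcal J_{m-1}$, an element of the left-hand side has the form $\sum_i(x_i-b_ix_i)$, where $x_i\in N_i\subseteq L^{\otimes m}$ and $\sum_ix_i=0$. By Proposition \ref{prop:quadratic}(2), it is a sum of elements $b_iz-b_jz$ with $i<j$ and $z\in N_i\cap N_j$. If $j\geq i+2$, then modulo $\mathcal J_{m-1}$ we have
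\[
b_iz\equiv b_{j-1}b_iz=b_ib_jz\equiv b_jz .
\]
If $j=i+1$, then $w=b_iz-b_{i+1}z$ lies in $N_i\subseteq L^{\otimes (m-1)}$, and $b_iw=0$ by \eqref{eq:jacobi}. So $w=w-b_iw\in\mathcal J_{m-1}$.

(2) The primitive part of the Nichols algebra lies in tensor degree one. Indeed, the symmetrizer is the component of multidegree $(1,\ldots,1)$ of the iterated coproduct, and it is injective on the Nichols algebra. The leading term of a primitive element of $U(L)$ is primitive, so (1) gives $P(U(L))=L$. The induced bracket is $b$ by construction.

Now let $H$ be connected and generated by $P(H)$. The natural morphism $U(P(H))\to H$ is surjective, and we have just seen that it is injective on the primitive part. If its kernel were non-zero, the component of lowest degree of the kernel would be primitive. Hence it is an isomorphism.
\end{proof}

\bigskip

\begin{center}
\renewcommand{\arraystretch}{1.25}
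\begin{tabular}{c|c|c}
SYMBOL & MEANING & DEFINED IN\\
\hline
$\QS_J$, $D_{I,J}$, $M_{I,J}$ & symmetrizer and shuffle sums & Section 2.1\\
$\Prim(E)$ & primitive part of a $B_n$-module & Definition \ref{def:prim}\\
$E^-$, $C^\bullet(J;E)$ & sign twist, cochain complex & Section \ref{sec:salvetti}\\
$P_T$ & stabilizer in $P_n$ of a multicurve & Section \ref{sec:trees}\\
$K_\bullet$, $\St_n$ & chains on the curve complex, Steinberg module & Section \ref{sec:trees}\\
$F_n$, $F_T$, $X$ & compactified configuration spaces and faces & Section \ref{sec:trees}\\
$\gamma_T$, $[y]_T$ & iterated commutators & \eqref{eq:gamma}, \eqref{eq:anti}\\
$N_i$ & kernel of $1+\sigma_i$ & Section 4\\
$\Vu$ & linearly compact sequences & Section \ref{sec:V}
\end{tabular}
\end{center}

\end{document}
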